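\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[$p$-groups and exceptional Chevalley groups]{A short proof of Freedman's theorem on $p$-groups related to the exceptional Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Freedman determined the smallest (in a precise sense) $p$-groups $P$ for which $\Aut(P)$ induces on $P/\Phi(P)$ the normaliser of an exceptional Chevalley group in its minimal representation or, in types $G_2$ and $E_8$, the Chevalley group itself. We give a short proof of this theorem, for all of the primes that it covers. The proof uses no classification of finite simple groups or of maximal subgroups, and no machine computation. We identify the stabiliser of an explicit subspace of a Lie power by bounding its rank. We also find the exact minimal orders in types $E_6$ and $E_7$.
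\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Frattini quotient of a finite $p$-group $P$ of rank $d$ is a vector space $\Fp^d$. The automorphisms of $P$ therefore induce a subgroup $A(P)$ of $\GL(d,p)$, and we write $A(P)=H$ if equality holds for some choice of basis. The \emph{exponent-$p$ class} of $P$ is the length of the series given by $\mathcal P_1:=P$ and $\mathcal P_{i+1}:=[\mathcal P_i,P]\mathcal P_i^p$. It equals the nilpotency class when $P$ has exponent $p$.

For $d>1$, every subgroup of $\GL(d,p)$ has the form $A(P)$, by a theorem of Bryant and Kov\'acs \cite{BK}, but the groups $P$ in their proof are very large. Small examples were found by Bamberg, Glasby, Morgan and Niemeyer \cite{BGMN} for many maximal subgroups of $\GL(d,p)$, and by Bamberg, Freedman and Morgan \cite{BFM} for the normaliser of $G_2(p)$ in $\GL(7,p)$. Freedman \cite{F} then treated all of the exceptional Chevalley groups, measuring size as follows.

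\begin{defn}
Let $H\le\GL(d,p)$. Among the $p$-groups $P$ of rank $d$ with $A(P)=H$, those for which the quadruple
\[
(\text{exponent-$p$ class},\ \text{exponent},\ \text{nilpotency class},\ \text{order})
\]
is lexicographically least are \emph{optimal} with respect to $H$.
\end{defn}

The following is a summary of his main theorem. We state and prove the full version, which includes the orders of the groups, as Theorem \ref{thm:main}.

\begin{thm}[Freedman]
\label{thm:summary}
Let $\hat G$ be a simply connected exceptional Chevalley group over $\Fp$. Put $r:=3$ in types $E_6$ and $E_7$ and $r:=2$ in the other types, and assume that $p>r$. Embed $\hat G$ in $\GL(d,p)$ by a nontrivial irreducible representation of least degree. Then the $p$-groups that are optimal with respect to the normaliser of $\hat G$ have exponent $p$, and both of their classes equal $r$. In types $G_2$ and $E_8$, those that are optimal with respect to $\hat G$ have exponent $p^2$, and both of their classes equal $2$.
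\end{thm}

The theorem reduces to two problems about Lie powers of the module $\Fp^d$. One must find a subspace of small codimension whose stabiliser is exactly the normaliser of $\hat G$, and one must show that no smaller codimension or lower power will do. In \cite{F}, the submodule lattices are found from L\"ubeck's tables of weight multiplicities and from long Magma computations. The stabilisers are found from Aschbacher's Theorem \cite{A} and from the tables of Hiss and Malle \cite{HM}, which rest on the classification of finite simple groups. The proof for $G_2$ in \cite{BFM} also uses lists of maximal subgroups.

We determine neither the overgroups of $\hat G$ nor the lattices of the third Lie powers. Instead, we write down one quotient of the Lie power, and consider the stabiliser $H$ of its kernel as an algebraic group. Each nonzero bracket of weight vectors in the quotient imposes a linear relation on a maximal torus of $H$. These relations force $H$ to have the same semisimple rank as the exceptional group. This identifies $H^\circ$, since \emph{no root system has more roots than the exceptional one of the same rank}. In types $E_6$ and $E_7$, the existence of the quotient is an instance of the Jacobi identity. Small primes need no separate treatment.

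Several ingredients come from earlier work. The reduction to Lie powers and the construction in exponent $p^2$ are from \cite{BGMN,GPS}. They are used here as in \cite{F}, and our quotients have the same dimensions as the ones found there. The octonion product is used for $G_2$ in \cite{BFM}, and Lemma \ref{lem:normaliser} is the usual argument, as in \cite{BFM,F}. Lemma \ref{lem:transfer} is an easy instance of a comparison between finite and algebraic groups that is familiar from \cite{LS}. Garibaldi and Guralnick \cite{GG} identify stabilisers of invariants by passing to a reductive overgroup and, in general, applying Seitz's classification \cite{Se}; our bound on the rank takes the place of that classification. In characteristic zero, the result of Leger and Luks \cite{LL} on quasiderivations is an infinitesimal analogue of our $E_8$ case. Our coordinates for $E_6$ and $E_7$ come from del Pezzo surfaces \cite{Ma}, and the modules of dimension $78$ and $912$ are known to occur in degree three in the associated Borcherds superalgebras \cite{HJP}. No result of \cite{F} is used.

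In \S\ref{sec:univ} we recall the reduction to Lie powers, and in \S\ref{sec:min} we collect the standard facts that we need about minimal modules. The lower bounds are proved in \S\ref{sec:sub}, and the quotients and their stabilisers are found in \S\ref{sec:stab}. In \S\ref{sec:main} we deduce the theorem. We also find there the orders of the optimal groups in types $E_6$ and $E_7$, which were left open in \cite{F}.

\section{Universal $p$-groups}
\label{sec:univ}

Let $p$ be odd and $U:=\Fp^d$. For a vector space $V$, the \emph{Lie power} $L^kV$ is the subspace of $V^{\otimes k}$ spanned by the left-normed brackets $[v_1,\dots,v_k]$, where $[x,y]:=x\otimes y-y\otimes x$. Thus $L^2V\cong\wedge^2V$, and $L^3V$ is a quotient of $L^2V\otimes V$. We write $\GL(U)_X$ for the stabiliser of a subspace $X$. The next two results are obtained by lifting automorphisms to a relatively free group.

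\begin{prop}[{\cite[\S2]{GPS}}]
\label{prop:class2}
Let $E^*$ be the relatively free group of rank $d$ and exponent-$p$ class $2$. Then $\Phi(E^*)=(E^*)^p\oplus(E^*)'\cong U\oplus L^2U$ as $\GL(U)$-modules. The $p$-groups of rank $d$ and exponent-$p$ class $2$ are the groups $P=E^*/X$, for proper subspaces $X$ of $U\oplus L^2U$. Here $A(P)=\GL(U)_X$, acting in the natural way on $\Phi(P)=(U\oplus L^2U)/X$. In particular, $P$ has exponent $p$ if and only if $U\subseteq X$, and $P$ is abelian if and only if $L^2U\subseteq X$.
\end{prop}

\begin{prop}[{\cite[Theorems 2.2 and 2.5]{BGMN}}]
\label{prop:class3}
Let $p>3$, and let $\Gamma$ be the relatively free group of rank $d$, exponent $p$ and nilpotency class $3$. Then $\gamma_3(\Gamma)\cong L^3U$. If $X$ is a subspace of $L^3U$ of codimension $c>0$, then $Q_X:=\Gamma/X$ has rank $d$, exponent $p$, nilpotency class $3$ and order $p^{d(d+1)/2+c}$, and $A(Q_X)=\GL(U)_X$.
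\end{prop}

\begin{defn}[\cite{F}]
Suppose that the optimal groups with respect to $H$ have exponent $p$ and nilpotency class $3$. The groups of least order among the $Q_X$ with $A(Q_X)=H$ are \emph{quasi-optimal} with respect to $H$.
\end{defn}

\section{Minimal modules for exceptional groups}
\label{sec:min}

From now on, $\hat G$, $r$, $p$ and $d$ are as in Theorem \ref{thm:summary}, and we use the following notation:
\begin{itemize}
\item $G$ is the simply connected algebraic group over $K:=\overline{\Fp}$ with $G(\Fp)=\hat G$;
\item $\ell$ is the rank of $G$, $T$ is a split maximal torus, and $W$ is the Weyl group;
\item $\alpha_i$ and $\lambda_i$ are the simple roots and fundamental weights, numbered as in \cite{Bo}, and $x_\alpha(a)$ are the root elements;
\item $V=U\otimes K$ is the irreducible module $L(\lambda)$, with $\lambda$ as in Table \ref{table:data}, and $V_\mu$ is its $\mu$-weight space;
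\item $Z$ and $Z_U$ are the groups of scalars in $\GL(V)$ and $\GL(U)$;
\item $N$ is the normaliser of $\hat G$ in $\GL(U)$; and
\item $m$ is the integer in Table \ref{table:data}.
\end{itemize}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\caption{The minimal modules, and the integer $m$.}
\label{table:data}
\begin{tabular}{|c||c|c|c|c|c|}
\hline
$G$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
\hline
$\lambda$ & $\lambda_1$ & $\lambda_4$ & $\lambda_6$ & $\lambda_7$ & $\lambda_8$\\
$d$ & $7$ & $26-\delta_{p,3}$ & $27$ & $56$ & $248$\\
$m$ & $7$ & $52$ & $78$ & $912$ & $248$\\
\hline
\end{tabular}
\end{table}

We assume the following standard facts; see \cite[\S5.4]{KL} and \cite{J,MT}.
\begin{enumerate}[label=(F\arabic*)]
\item The module $U$ is absolutely irreducible, and every nontrivial irreducible $\Fp[\hat G]$-module of least dimension is a twist of $U$ by an automorphism. The group $G$ is faithful on $V$, so we may regard it as a subgroup of $\GL(V)$, with $G\cap\GL(U)=\hat G$.
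\item The nonzero weights of $V$ form a single $W$-orbit $\Omega$, and have multiplicity one. We choose $0\ne v_\mu\in V_\mu$ for each $\mu\in\Omega$. If $r=2$, then $\Omega$ is the set of short roots (all roots, for $E_8$), and $V$ has a non-degenerate invariant symmetric form. If $r=3$, then $V_0=0$. For $E_7$ there is a non-degenerate invariant alternating form $\omega$. These forms are defined over $\Fp$.
\item In odd characteristic, the adjoint modules for $F_4$ and $E_8$ are irreducible, as is the exterior square of the natural module for $D_k$, $k\ge4$. The adjoint module for $E_6$ is irreducible if $p>3$.
\item A module generated by a highest weight vector of weight $\nu$ has dimension at most that given by Weyl's formula. If $r=3$, this bound is $d$ for $\nu=\lambda$ and $m$ for $\nu=\lambda_2$.
\end{enumerate}

When $r=3$, we use the following classical coordinates \cite[Ch.~IV]{Ma}. The character group of $ZT$ is a lattice $I$ with an orthogonal basis $\eta,\eps_1,\dots,\eps_\ell$, where $(\eta,\eta)=-1$ and $(\eps_i,\eps_i)=1$. The character group of $T$ is $I/\Z\kappa$, where $\kappa:=3\eta-\sum_i\eps_i$. The simple roots are
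\[
\alpha_1=\eps_2-\eps_1,\qquad \alpha_2=\eps_1+\eps_2+\eps_3-\eta,\qquad \alpha_i=\eps_i-\eps_{i-1}\quad(i\ge3).
\]
Modulo $\kappa$, we have $\lambda_2=\eta$, $\lambda_{\ell-1}=\eps_{\ell-1}+\eps_\ell$ and $\lambda_\ell=\eps_\ell$. The set $\Omega$ consists of the vectors
\[
\eps_i,\qquad \eta-\eps_i-\eps_j,\qquad 2\eta-\eps_{i_1}-\dots-\eps_{i_5},\qquad \kappa-\eps_i\ \ (\text{if }\ell=7),
\]
with distinct indices in each. Two distinct elements of $\Omega$ have inner product $0$ or $-1$, unless $\ell=7$ and their sum is $\kappa$. The group $W$ is transitive on the pairs with a given inner product.

\begin{lem}
\label{lem:normaliser}
We have $N=ZG\cap\GL(U)$, and hence $N'\le\hat G$. The index of $Z_U\hat G$ in $N$ is $\gcd(3,p-1)$ for $E_6$, is $2$ for $E_7$, and is $1$ otherwise.
\end{lem}

\begin{proof}
The group $ZG\cap\GL(U)$ normalises $G\cap\GL(U)=\hat G$. Conversely, every automorphism of $\hat G$ is a product of inner, diagonal, field and graph automorphisms \cite[Theorem 2.5.1]{GLS}. The first two kinds are induced by $G$, and the third is trivial over $\Fp$. A nontrivial graph automorphism exists only for $E_6(p)$ and $G_2(3)$. It twists $V$ to $L(\lambda_1)$ or $L(\lambda_2)$, respectively, and this module is not isomorphic to $V$ over $\hat G$, by Steinberg's restriction theorem. So each element of $N$ acts on $\hat G$ as an element of $G$ does, and lies in $ZG$ by Schur's Lemma. Lang's Theorem, applied to the isogeny $Z\times G\to ZG$, shows that the index is $|Z(G)\cap\hat G|$, which is as stated.
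\end{proof}

\begin{lem}
\label{lem:transfer}
Let $G$ have type $F_4$, $E_6$ or $E_7$, and let $k\le r$. If $X$ is a $\hat G$-submodule of $L^kU$, then $X\otimes K$ is a $G$-submodule of $L^kV$.
\end{lem}

\begin{proof}
If $\alpha$ is a long root, then $|\langle\mu,\alpha^\vee\rangle|\le1$ for each weight $\mu$ of $V$. So $x_\alpha(a)$ acts on $V$ as a polynomial in $a$ of degree at most $1$. For $z\in X$, the image of $x_\alpha(a)z$ in $L^kV/(X\otimes K)$ is thus a polynomial of degree at most $k<p$. It vanishes on $\Fp$, and so it is zero. Hence the stabiliser of $X\otimes K$ contains the long root subgroups, and therefore contains $T$. It then contains the $T$-conjugates of $x_\beta(1)$ for all roots $\beta$, and these generate $G$.
\end{proof}

\section{Submodules of Lie powers}
\label{sec:sub}

In this section we prove the lower bounds needed for optimality.

\begin{lem}
\label{lem:lower2}
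If $r=2$, then each nonzero quotient of the $\hat G$-module $L^2U$ has dimension at least $m$.
\end{lem}

\begin{proof}
By Schur's Lemma and (F2), every invariant bilinear form on $U$ or $V$ is symmetric. So $L^2U$ and $L^2V$ have no nonzero trivial quotient. This deals with $G_2$ and $E_8$, where $m=d$.

For $F_4$, Lemma \ref{lem:transfer} allows us to consider an irreducible quotient $L(\nu)$ of the $G$-module $L^2V$. Here $\nu$ is a nonzero dominant weight of $\wedge^2V$, so it is $\lambda_3$, $\lambda_1$ or $\lambda_4$. The first has $96$ conjugates under $W$, and $\dim L(\lambda_1)=52$ by (F3). It remains to exclude a surjection $\wedge^2V\to V$.

Given $\alpha\in\Omega$, let $R$ be spanned by $v_{\pm\alpha}$ and the six $v_\beta$ with $\beta\perp\alpha$. This is a natural module for the subgroup $D_4$ generated by the long root subgroups. By (F3), $\wedge^2R$ is irreducible of dimension $28>d$, so it maps to zero in $V$. In particular, each $v_\alpha\wedge v_{-\alpha}$ maps to zero. A surjection would therefore map $\wedge^2V_0$ onto $V_0$, which is impossible as $\dim V_0\in\{1,2\}$.
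\end{proof}

\begin{lem}
\label{lem:square}
For $E_6$, the module $L^2V$ is irreducible. For $E_7$, its nonzero proper submodules are an invariant line and the hyperplane $\ker\omega$, and both are stabilised by $\Sp(\omega)$. Moreover, $\ker\omega$ is generated by $v_{\eps_6}\wedge v_{\eps_7}$.
\end{lem}

\begin{proof}
Let $B$ be the submodule generated by $v_{\eps_{\ell-1}}\wedge v_{\eps_\ell}$. This vector spans the weight space of the highest weight $\lambda_{\ell-1}$. The roots $\alpha_2,\dots,\alpha_\ell$ define a subgroup $D_{\ell-1}$, for which the vectors $v_{\eps_i}$ and $v_{\eta-\eps_1-\eps_i}$ with $i\ge2$ span a natural module $R$. As $\wedge^2R$ is irreducible, it lies in $B$. Applying $W$, we see that $B$ contains $v_\mu\wedge v_{\mu'}$ whenever $(\mu,\mu')\in\{0,-1\}$.

For $E_6$, this gives $B=L^2V$. For $E_7$, the only weight of $L^2V/B$ is $0$, so $G$ acts trivially on this quotient. The invariant bilinear forms on $V$ are the multiples of $\omega$, and so $B=\ker\omega$.

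Now let $X$ be a submodule that does not contain $B$. Then $\lambda_{\ell-1}$ is not a weight of $X$. So the annihilator of $X$ in $L^2(V^*)$ has the extreme weight $-\lambda_{\ell-1}$. Since $V^*$ is a twist of $V$ by an automorphism of $G$, the above argument applies to it, and shows that this annihilator has codimension $0$ for $E_6$ and at most $1$ for $E_7$. Thus $X=0$, or $\ell=7$ and $X$ is the unique $G$-fixed line in $V\otimes V$, which corresponds to $\omega$.
\end{proof}

\begin{lem}
\label{lem:lower3}
Suppose that $r=3$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $\dim L(\lambda_2)\ge m$.
\item If $X$ is a proper $G$-submodule of $L^3V$ of codimension less than $m$, then $G=E_7$ and $\Sp(\omega)$ stabilises $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $E_6$, this is (F3). For $E_7$, the highest weight vector generates, under the Levi subgroup $E_6$, a module with the adjoint module as a quotient. If $\theta$ is the highest root of $E_6$, then the weight $\lambda_2-\theta=\lambda_7$ therefore has multiplicity at least $6$. As $\lambda_2$ has $576$ conjugates, the dimension is at least $576+6\cdot56=912$.

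(ii) Let $\nu$ be a dominant weight of $M:=L^3V/X$. Then $\nu$ has fewer than $m$ conjugates. The proper parabolic subgroups of $W$ of index less than $m$ have type $D_5$ or $A_5$ if $\ell=6$, and type $E_6$, $D_6$, $A_6$ or $A_1D_5$ if $\ell=7$. So $\nu$ is a multiple of $\lambda_1$, $\lambda_2$, $\lambda_6$ or (if $\ell=7$) $\lambda_7$. Also, $\nu$ lies below the highest weight $\lambda_{\ell-1}+\lambda_\ell$ of $L^3V$, whose coordinates with respect to the simple roots are $(2,3,4,6,5,3)$ or $\frac12(6,9,12,18,15,12,7)$. Comparing coordinates leaves only $\nu\in\{\lambda_2,0\}$ if $\ell=6$, and $\nu\in\{\lambda_2,\lambda_7\}$ if $\ell=7$. If $\lambda_2$ occurred, it would be the highest weight of $M$, contradicting (i).

For $E_6$, it follows that $G$ acts trivially on $M$. This yields a nonzero invariant linear form on $L^2V\otimes V$, that is, a nonzero homomorphism $L^2V\to V^*$. Lemma \ref{lem:square} rules this out.

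For $E_7$, all weights of $M$ are conjugate to $\lambda_7$. So $M$ is generated by highest weight vectors of weight $\lambda_7$, and by (F4) it is a sum of copies of $V$. Thus $X$ is an intersection of kernels of homomorphisms $L^3V\to V$. Since $V\cong V^*$ via $\omega$, it suffices to show that every $G$-homomorphism $\psi\colon L^2V\to V\otimes V$ commutes with $\Sp(\omega)$.

The image of $v_{\eps_6}\wedge v_{\eps_7}$ has the form $a\,v_{\eps_6}\otimes v_{\eps_7}+b\,v_{\eps_7}\otimes v_{\eps_6}$, by its weight. It is fixed by $x_{\alpha_7}(1)$, and so $a+b=0$. By Lemma \ref{lem:square}, $\psi$ agrees on $\ker\omega$ with a multiple of the inclusion $L^2V\subseteq V\otimes V$. The difference of these two maps factors through $\omega$, and takes values in the $G$-fixed line of $V\otimes V$. Hence it too commutes with $\Sp(\omega)$.
\end{proof}

\section{Stabilisers of submodules}
\label{sec:stab}

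We now construct the required submodules of $L^rV$. The following observation identifies their stabilisers.

\begin{prop}
\label{prop:rank}
Let $H$ be a closed subgroup of $\GL(V)$ that contains $ZG$ and has rank at most $\ell+1$. Then $H^\circ=ZG$ and $H\cap\GL(U)=N$.
\end{prop}

\begin{proof}
Since $H^\circ$ is irreducible on $V$, it is reductive, and its centre is $Z$. Its derived group $D$ is therefore semisimple of rank at most $\ell$, and contains $G$. An irreducible root system of rank $k$ and Coxeter number $h$ has $kh$ roots. Among the irreducible systems of rank at most $2$, $4$, $6$, $7$ or $8$, the largest Coxeter number is $6$, $12$, $12$, $18$ or $30$, respectively, and in each case this is the Coxeter number of $G$. So $D$ has no more roots than $G$. Hence $\dim D\le\dim G$, and $D=G$.

It follows that $H\cap\GL(U)$ normalises $G\cap\GL(U)=\hat G$. The reverse containment holds by Lemma \ref{lem:normaliser}.
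\end{proof}

We bound ranks as follows. Let $X$ be a $G$-submodule of $L^rV$, let $M:=L^rV/X$, and let $S\ge ZT$ be a maximal torus of the stabiliser of $X$ in $\GL(V)$. A cocharacter $f$ of $S$ defines $\Z$-gradings on $V$ and $M$, and is determined by the first of these. The image in $M$ of a bracket of homogeneous vectors is homogeneous, and the degrees add. As $S$ centralises $T$, each $T$-weight space of $V$ or $M$ is a graded subspace. In particular, the one-dimensional weight spaces are homogeneous. We write $f(\mu)$ for the degree of $v_\mu$. Our task is to show that the cocharacters $f$ form a group of rank at most $\ell+1$.

\begin{lem}
\label{lem:quot2}
If $r=2$, then $L^2V$ has a proper submodule $X$, defined over $\Fp$ and of codimension at most $m$, whose stabiliser has rank at most $\ell+1$. For $G_2$ and $E_8$, the quotient is isomorphic to $V$ over $\Fp$.
\end{lem}

\begin{proof}
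The set $\Omega$ is itself a root system of rank $\ell$, of type $A_2$, $D_4$ or $E_8$. We take $X$ to be the kernel of an invariant alternating product $*$ on $V$, whose values span a module $M$. It will have the following properties whenever $\alpha$, $\beta$ and $\gamma=\alpha+\beta$ lie in $\Omega$.
\begin{enumerate}[label=(\alph*)]
\item The space $M_\gamma$ is a line, spanned by $v_\alpha*v_\beta$.
\item Regard the map $V_0\to M_\alpha$, $u\mapsto v_\alpha*u$, as a linear form $\xi_\alpha$. These forms are nonzero and span $V_0^*$, and $\xi_\gamma=a\xi_\alpha+b\xi_\beta$ for some nonzero $a,b\in K$.
\end{enumerate}

For $G_2$, identify $V$ with the split octonions of trace zero, and let $x*y:=xy-yx$, so that $M=V$. Zorn's multiplication table \cite[\S1.8]{SV} shows that $v_\alpha*v_\beta\ne0$ and $v_\alpha*V_0\ne0$. As $\dim V_0=1$, this gives (a) and (b).

For $F_4$ and $E_8$, let $\mathfrak g$ be the Lie algebra of $G$, with Chevalley root vectors $e_\alpha$. Using the symmetric form on $V$, define $x*y\in\mathfrak g^*$ by
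\[
(x*y)(e):=(ex,y)\qquad(e\in\mathfrak g).
\]
This product is alternating and invariant, and $\dim M\le\dim\mathfrak g=m$. For $E_8$, we have $\mathfrak g^*\cong V$. If $\mu,\delta\in\Omega$ and $\langle\mu,\delta^\vee\rangle\in\{1,2\}$, then $e_\delta v_\mu=0$. Hence $e_\delta e_{-\delta}v_\mu=\langle\mu,\delta^\vee\rangle v_\mu$, and
\begin{equation}
\label{eq:nonzero}
e_{-\delta}v_\mu\ne0.
\end{equation}
In particular, $e_{-\gamma}v_\alpha$ spans $V_{-\beta}$, so $(v_\alpha*v_\beta)(e_{-\gamma})\ne0$. This proves (a). Up to a nonzero scalar, $\xi_\alpha$ is the inner product with $u_\alpha:=e_{-\alpha}v_\alpha$, which is nonzero by \eqref{eq:nonzero}. The $u_\alpha$ span $V_0$, because $V$ is generated from its highest weight vector by the negative root subgroups. Finally, $\alpha-\beta$ is not a root, so $e_{-\gamma}=\pm[e_{-\alpha},e_{-\beta}]$ and
\[
u_\gamma=\pm(e_{-\alpha}e_{-\beta}v_\gamma-e_{-\beta}e_{-\alpha}v_\gamma).
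\]
By \eqref{eq:nonzero}, the two terms are nonzero multiples of $u_\alpha$ and $u_\beta$. This proves (b).

Now let $f$ be a cocharacter of $S$, and put $c_\alpha:=\deg M_\alpha-f(\alpha)$. The form $\xi_\alpha$ vanishes on every homogeneous component of $V_0$ except the one of degree $c_\alpha$. So the relation in (b) forces $c_\alpha=c_\beta=c_\gamma$. As $\Omega$ is an irreducible root system, $c_\alpha$ is a constant $c$. Since the $\xi_\alpha$ span $V_0^*$, all of $V_0$ has degree $c$. By (a),
\[
f(\alpha)+f(\beta)=\deg M_\gamma=f(\gamma)+c.
\]
Thus $f-c$ is additive on $\Omega$. Applying this to $\gamma+(-\alpha)=\beta$ shows that $f-c$ is also odd, so it is determined by its values on a base of $\Omega$. The cocharacter $f$ is therefore determined linearly by $c$ and $\ell$ further integers.
\end{proof}

\begin{lem}
\label{lem:quot3}
If $r=3$, then $L^3V$ has a proper submodule $X$, defined over $\Fp$ and of codimension at most $m$, whose stabiliser has rank at most $\ell+1$. The quotient has $L(\lambda_2)$ as a composition factor.
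\end{lem}

\begin{proof}
The roots $\alpha_i$ with $i\ne2$ define a subgroup $\SL_\ell$ of $G$. Choose $\Fp$-rational vectors $y_i\in V^*$ of weight $-\eps_i$. They span an $\SL_\ell$-module $R$ of dimension $\ell$. The weight spaces of $V^*$ for the weights $\eps_i+\eps_j-\eta$ span an $\SL_\ell$-module isomorphic to $(\wedge^2R)^*$. In the latter module, let $y_{ij}=-y_{ji}$ be the basis dual to the $y_i\wedge y_j$. Then
\[
\zeta:=\sum_{i<j}[y_i,y_j,y_{ij}]\in L^3(V^*)\subseteq(V^{\otimes3})^*
\]
is fixed by $\SL_\ell$, and has weight $-\eta$.

We claim that $x:=x_{-\alpha_2}(a)$ also fixes $\zeta$. By their weights, $x$ fixes each $y_i$, and fixes $y_{ij}$ unless $i,j\le3$. It adds multiples of $y_3$, $y_1$ and $y_2$ to $y_{12}$, $y_{23}$ and $y_{31}$, respectively. Now $x$ centralises the subgroup $\SL_3$ defined by $\alpha_1$ and $\alpha_3$, which contains an element that permutes $y_1,y_2,y_3$ cyclically. So the three coefficients have a common value $b$, and
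\[
x\zeta-\zeta=b\bigl([y_1,y_2,y_3]+[y_2,y_3,y_1]+[y_3,y_1,y_2]\bigr)=0
\]
by the Jacobi identity.

Thus $\zeta$ is a lowest weight vector of weight $-\lambda_2$. The $G$-module $Y$ that it generates is defined over $\Fp$, and $Y_{-\eta}=K\zeta$. By (F4), applied to the opposite Borel subgroup, $\dim Y\le m$. Let $X$ be the annihilator of $Y$ in $L^3V$. Then $M^*$ is a quotient of $Y$, so $\dim M\le m$ and $\dim M_\eta\le1$. If the $v_\mu$ are scaled to be dual to the $y_i$ and $y_{ij}$, then expanding the brackets gives
\[
\zeta\bigl([v_{\eps_i},v_{\eps_j},v_{\eta-\eps_i-\eps_j}]\bigr)=4\ne0\qquad(i<j).
\]
So $M_\eta$ is a line, spanned by the image of any one of these brackets. In particular, $M^*\ne0$, and $L(\lambda_2)$ is a composition factor of $M$.

Now let $f$ be a cocharacter of $S$. Then
\[
f(\eps_i)+f(\eps_j)+f(\eta-\eps_i-\eps_j)=\deg M_\eta\qquad(i<j).
\]
In other words, $f$ agrees with a homomorphism $I\to\Z$ on the subset $\Sigma$ of $\Omega$ that consists of the $\eps_i$ and the $\eta-\eps_i-\eps_j$. As $M$ is a $G$-module, we may translate the brackets above by any $w\in W$. Hence $f$ agrees with a homomorphism $f_w\colon I\to\Z$ on $w\Sigma$.

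For each simple reflection $s$, the set $\Sigma\cap s\Sigma$ spans $I$. Indeed, $s\Sigma=\Sigma$ unless $s$ is the reflection in $\alpha_2$. That reflection fixes $\eps_4,\dots,\eps_\ell$, and interchanges $\eps_k$ with $\eta-\eps_i-\eps_j$ when $\{i,j,k\}=\{1,2,3\}$. It follows that $f_w=f_{ws}$ for all $w$ and $s$, and so the $f_w$ are all equal. The sets $w\Sigma$ cover $\Omega$, so $f$ is the restriction of an element of $\mathrm{Hom}(I,\Z)\cong\Z^{\ell+1}$.
\end{proof}

Combining these two lemmas with Proposition \ref{prop:rank}, and taking $\Fp$-points, we obtain the following.

\begin{thm}
\label{thm:stab}
There is a proper subspace $X_0$ of $L^rU$, of codimension at most $m$, such that $\GL(U)_{X_0}=N$. For $G_2$ and $E_8$, the $\hat G$-module $L^2U/X_0$ is isomorphic to $U$.
\end{thm}

\section{Inducing the exceptional groups on $P/\Phi(P)$}
\label{sec:main}

We can now prove the full version of Theorem \ref{thm:summary}, which is the main theorem of \cite[\S7]{F}.

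\begin{thm}\leavevmode
\label{thm:main}
\begin{enumerate}[label=\textup{(\roman*)}]
\item In types $G_2$, $F_4$ and $E_8$, with $p>2$, the optimal groups with respect to $N$ have exponent $p$, and exponent-$p$ class and nilpotency class $2$.
\item In types $G_2$ and $E_8$, with $p>2$, the optimal groups with respect to $\hat G$ have exponent $p^2$, and exponent-$p$ class and nilpotency class $2$.
\item In types $E_6$ and $E_7$, with $p>3$, the optimal and the quasi-optimal groups with respect to $N$ have exponent $p$, and exponent-$p$ class and nilpotency class $3$.
\end{enumerate}
The optimal groups in \textup{(i)} and \textup{(ii)}, and the quasi-optimal groups in \textup{(iii)}, are as described in Table \ref{table:main}. Each group in \textup{(i)} or \textup{(ii)} has exactly one nontrivial proper characteristic subgroup.
\end{thm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
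\caption{The groups $P$ of Theorem \ref{thm:main}.}
\label{table:main}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Type & $d$ & Class & Exponent & $|P|$ & $A(P)$\\
\hline\hline
$G_2$ & $7$ & $2$ & $p$ & $p^{14}$ & $Z_U\hat G$\\
$G_2$ & $7$ & $2$ & $p^2$ & $p^{14}$ & $\hat G$\\
$F_4$, $p=3$ & $25$ & $2$ & $3$ & $3^{77}$ & $Z_U\hat G$\\
$F_4$, $p>3$ & $26$ & $2$ & $p$ & $p^{78}$ & $Z_U\hat G$\\
$E_6$ & $27$ & $3$ & $p$ & $p^{456}$ & $(Z_U\hat G).\gcd(3,p-1)$\\
$E_7$ & $56$ & $3$ & $p$ & $p^{2508}$ & $(Z_U\hat G).2$\\
$E_8$ & $248$ & $2$ & $p$ & $p^{496}$ & $Z_U\hat G$\\
$E_8$ & $248$ & $2$ & $p^2$ & $p^{496}$ & $\hat G$\\
\hline
\end{tabular}
\end{table}

\begin{proof}
The structure of $N$ is given by Lemma \ref{lem:normaliser}. A group of exponent-$p$ class $1$ is elementary abelian and induces all of $\GL(U)$, so no such group occurs. Let $X_0$ be as in Theorem \ref{thm:stab}.

(i) By Proposition \ref{prop:class2}, the group $E^*/(U\oplus X_0)$ has exponent $p$ and order at most $p^{d+m}$, and induces $N$. So an optimal group $P$ has exponent $p$ and class $2$, and $\Phi(P)$ is a nonzero quotient of $L^2U$ of dimension at most $m$. By Lemma \ref{lem:lower2}, $\Phi(P)$ is irreducible of dimension $m$. Thus $|P|=p^{d+m}$.

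(ii) Let $\theta\colon L^2U\to U$ be a $\hat G$-epimorphism with kernel $X_0$, and let $X\subseteq U\oplus L^2U$ be its graph. An element of $\GL(U)$ stabilises $X$ if and only if it commutes with $\theta$. Such an element stabilises $X_0$, and so lies in $N=Z_U\hat G$. A scalar $c$ commutes with $\theta$ only if $c^2=c$. Hence $E^*/X$ induces $\hat G$, and it has order $p^{2d}$.

Conversely, suppose that $P=E^*/X$ induces $\hat G$. A subspace containing either summand of $U\oplus L^2U$ is stabilised by the scalar $-1$, which is not in $\hat G$. So $X$ contains neither summand, and $P$ is non-abelian of exponent $p^2$. By irreducibility, $X\cap U=0$, so $U$ embeds in $\Phi(P)$. Therefore the optimal groups have order $p^{2d}$, and satisfy $\Phi(P)\cong U$.

In both (i) and (ii), $\Aut(P)$ is irreducible on $P/\Phi(P)$ and on $\Phi(P)$. A proper characteristic subgroup cannot map onto $P/\Phi(P)$, so it lies in $\Phi(P)$, and hence is $1$ or $\Phi(P)$.

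(iii) Put $C:=\SL(27,p)$ for $E_6$, and $C:=\Sp(56,p)$ (defined by $\omega$) for $E_7$. Since $C$ is perfect and larger than $\hat G$, Lemma \ref{lem:normaliser} shows that $C\not\le N$.

Suppose that $E^*/X$ induces $N$. The scalar $-1\in N$ acts as $-1$ on $U$ and as $1$ on $L^2U$, so $X=(X\cap U)\oplus(X\cap L^2U)$. The first summand is $0$ or $U$. The second is stabilised by $C$, by Lemmas \ref{lem:transfer} and \ref{lem:square}. This gives $C\le N$, a contradiction. So the exponent-$p$ class of an optimal group is at least $3$.

On the other hand, $Q_{X_0}$ has exponent $p$ and class $3$, and induces $N$ by Proposition \ref{prop:class3}. The optimal groups therefore have exponent $p$ and class $3$. If any $Q_X$ induces $N$, then $C$ does not stabilise $X$, so $X$ has codimension at least $m$ by Lemmas \ref{lem:transfer} and \ref{lem:lower3}. Hence the quasi-optimal groups have order $p^{d(d+1)/2+m}$, which is $p^{378+78}$ for $E_6$ and $p^{1596+912}$ for $E_7$.
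\end{proof}

It was left open in \cite[\S2]{F} whether these quasi-optimal groups are optimal. We conclude by showing that they are for $E_6$, but not for $E_7$.

\begin{prop}
The optimal groups with respect to $N$ have order $p^{456}$ in type $E_6$, and order $p^{2507}$ in type $E_7$.
\end{prop}

\begin{proof}
As $p>3$, the Lazard correspondence \cite[Ch.~10]{Kh} identifies a group $P$ of exponent $p$ and class $3$ with a Lie algebra of class $3$ over $\Fp$ that has the same automorphisms. Suppose that $A(P)=N$. The kernel of $\Aut(P)\to A(P)$ is a $p$-group, so a scalar $c$ of order $p-1$ lifts to an automorphism of order $p-1$. Its eigenvalues $c$, $c^2$ and $c^3$ are distinct, and so its eigenspaces grade the Lie algebra as
\[
U\oplus(L^2U/X_2)\oplus(L^3U/X_3),\qquad\text{where } [X_2,U]\subseteq X_3\ne L^3U.
\]
For any Lie algebra of this form, $A(P)=\GL(U)_{X_2}\cap\GL(U)_{X_3}$.

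As in the proof of Theorem \ref{thm:main}(iii), $C$ stabilises $X_2$. So $C$ does not stabilise $X_3$, which therefore has codimension at least $m$. Now $L^3U/X_3$ is a quotient of $(L^2U/X_2)\otimes U$, and $m>d$, so $X_2$ has codimension greater than $1$. By Lemma \ref{lem:square}, $X_2=0$ for $E_6$, and $\dim X_2\le1$ for $E_7$. Hence $|P|\ge p^{456}$ or $|P|\ge p^{2507}$, respectively.

The first bound is attained by $Q_{X_0}$. For the second, let $X_2$ be the invariant line, and let $X_3:=X_0$. By Lemmas \ref{lem:lower3}(i) and \ref{lem:quot3}, $L^3U/X_0$ is irreducible of dimension $912$ after extending scalars to $K$. As $\dim[X_2,U]\le56$, we have $[X_2,U]\subseteq X_0$. The resulting group has order $p^{56+1539+912}$, and it induces $N$ because $N\le ZG$ stabilises $X_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} M.~Aschbacher. On the maximal subgroups of the finite classical groups. \emph{Invent. Math.}, 76:469--514, 1984.

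\bibitem{BFM} J.~Bamberg, S.~D. Freedman and L.~Morgan. On $p$-groups with automorphism groups related to the Chevalley group $G_2(p)$. \emph{J. Aust. Math. Soc.}, 108:321--331, 2020.

\bibitem{BGMN} J.~Bamberg, S.~P. Glasby, L.~Morgan and A.~C. Niemeyer. Maximal linear groups induced on the Frattini quotient of a $p$-group. \emph{J. Pure Appl. Algebra}, 222:2931--2951, 2018.

\bibitem{Bo} N.~Bourbaki. \emph{Lie groups and Lie algebras, Chapters 4--6}. Springer, 2002.

\bibitem{BK} R.~M. Bryant and L.~G. Kov\'acs. Lie representations and groups of prime power order. \emph{J. London Math. Soc. (2)}, 17:415--421, 1978.

\bibitem{F} S.~D. Freedman. On $p$-groups with automorphism groups related to the exceptional Chevalley groups. \emph{Comm. Algebra}, 48:4281--4319, 2020. arXiv:1810.08365.

\bibitem{GG} S.~Garibaldi and R.~M. Guralnick. Simple groups stabilizing polynomials. \emph{Forum Math. Pi}, 3:e3, 2015.

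\bibitem{GPS} S.~P. Glasby, P.~P. P\'alfy and C.~Schneider. $p$-groups with a unique proper non-trivial characteristic subgroup. \emph{J. Algebra}, 348:85--109, 2011.

\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon. \emph{The classification of the finite simple groups, Number 3}. American Mathematical Society, 1998.

\bibitem{HJP} P.~Henry-Labord\`ere, B.~Julia and L.~Paulot. Borcherds symmetries in M-theory. arXiv:hep-th/0203070, 2002.

\bibitem{HM} G.~Hiss and G.~Malle. Low-dimensional representations of quasi-simple groups. \emph{LMS J. Comput. Math.}, 4:22--63, 2001.

\bibitem{J} J.~C. Jantzen. \emph{Representations of algebraic groups}. American Mathematical Society, second edition, 2003.

\bibitem{Kh} E.~I. Khukhro. \emph{$p$-automorphisms of finite $p$-groups}. Cambridge University Press, 1998.

\bibitem{KL} P.~Kleidman and M.~Liebeck. \emph{The subgroup structure of the finite classical groups}. Cambridge University Press, 1990.

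\bibitem{LL} G.~F. Leger and E.~M. Luks. Generalized derivations of Lie algebras. \emph{J. Algebra}, 228:165--203, 2000.

\bibitem{LS} M.~W. Liebeck and G.~M. Seitz. On the subgroup structure of exceptional groups of Lie type. \emph{Trans. Amer. Math. Soc.}, 350:3409--3482, 1998.

\bibitem{MT} G.~Malle and D.~Testerman. \emph{Linear algebraic groups and finite groups of Lie type}. Cambridge University Press, 2011.

\bibitem{Ma} Yu.~I. Manin. \emph{Cubic forms}. North-Holland, second edition, 1986.

\bibitem{Se} G.~M. Seitz. The maximal subgroups of classical algebraic groups. \emph{Mem. Amer. Math. Soc.}, 67(365), 1987.

\bibitem{SV} T.~A. Springer and F.~D. Veldkamp. \emph{Octonions, Jordan algebras and exceptional groups}. Springer, 2000.

\end{thebibliography}

\end{document}
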